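\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Local almost squareness and the diameter 2 property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Every slice of the unit ball of a locally almost square Banach space
  has diameter 2, and it has been an open question whether the same
  holds for all non-empty relatively weakly open subsets. We prove that
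  it does not: every Banach space containing $c_0$ has an equivalent
  locally almost square norm whose unit ball has non-empty relatively
  weakly open subsets of arbitrarily small diameter. Further, we
  construct a separable locally almost square space with the point of
  continuity property. No subspace of this space can be renormed to have
  the diameter 2 property.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a real Banach space with closed unit ball $B_X$ and unit
sphere $S_X$. Following Abrahamsen, Lima and Nygaard \cite{ALN}, we
speak of the \emph{local diameter 2 property} (LD2P), the
\emph{diameter 2 property} (D2P) and the \emph{strong diameter 2
property} (SD2P). They require diameter 2 of, respectively, all slices
of $B_X$, all non-empty relatively weakly open subsets of $B_X$, and all
finite convex combinations of slices of $B_X$.

A main tool in \cite{ALN} is the following test
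\cite[Lemma~4.1]{ALN}. A convex combination of slices has diameter
close to 2 as soon as the slices contain segments
$[h_j-\varphi,h_j+\varphi]$ with one and the same $\varphi$ of norm
close to 1. Asking for such segments around prescribed centres leads to
three notions of Abrahamsen, Langemets and Lima \cite{ALL}.

\begin{defn}
  A Banach space $X$ is
  \begin{enumerate}
  \item \emph{locally almost square} (LASQ) if for all $x\in S_X$ and
    $\eps>0$ there is $y\in S_X$ with $\|x\pm y\|\le 1+\eps$;
  \item \emph{weakly almost square} (WASQ) if for every $x\in S_X$
    there is a weakly null sequence $(y_n)$ in $S_X$ with
    $\|x\pm y_n\|\to1$;
  \item \emph{almost square} (ASQ) if for all $x_1,\dots,x_n\in S_X$
    and $\eps>0$ there is $y\in S_X$ with $\|x_i\pm y\|\le1+\eps$ for
    every $i$.
  \end{enumerate}
\end{defn}

These properties are related as follows (see \cite{Kub} and \cite{ALL}):
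\begin{equation*}
  \begin{array}{ccccc}
    \text{ASQ}&\Rightarrow&\text{WASQ}&\Rightarrow&\text{LASQ}\\
    \Downarrow&&\Downarrow&&\Downarrow\\
    \text{SD2P}&\Rightarrow&\text{D2P}&\Rightarrow&\text{LD2P}.
  \end{array}
\end{equation*}
The diagram leaves the question whether every LASQ space has the D2P.
It is stated as an open problem and studied by Rodr\'{\i}guez and Rueda
Zoca \cite{RRZ}, and as far as we know it has remained open. We answer
it in the negative, and we show that the implication fails even up to
renorming.

Recall that $X$ has the \emph{point of continuity property} (PCP) if
every non-empty bounded subset of $X$ has non-empty relatively weakly
open subsets of arbitrarily small diameter. The PCP passes to subspaces
and to equivalent norms, and it excludes the D2P.

Our method resembles the test in \cite{ALN}: both cut all
the pieces of a convex combination in a way which survives averaging.
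In \cite{ALN} the cuts survive because they have a common direction. As
Proposition~\ref{prop:two} shows, a common direction for every pair of
centres already forces the D2P. We therefore let each piece have its own
direction, and ask instead for a common \emph{functional} with values
$\pm1$ at the ends of all the cuts. The resulting cut of the convex
combination has length 2, but it may be off centre. We centre it by
moving the functional along a path towards its negative. Nothing in this
process forces the direction of the cut to be weakly small.

Section~2 collects the earlier results on the question.

In Section~3 we turn the idea above into a criterion. We use it to show
that every space containing $c_0$ has an equivalent LASQ norm whose ball
has non-empty relatively weakly open subsets of arbitrarily small
diameter (Theorem~\ref{thm:c0}).

Section~4 contains the main result, a separable LASQ space with the PCP.
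In fact, every space with the PCP is 1-complemented in an LASQ space
with the PCP (Theorem~\ref{thm:pcp}).

Section~5 has some remarks and open questions.

\section{A survey of results on almost squareness and small weakly open sets}

For almost squareness the isomorphic theory is complete. One direction
of the next theorem is in \cite{ALL} and the other is in \cite{BLR2}.

\begin{thm}
  A Banach space has an equivalent ASQ norm if and only if it contains
  an isomorphic copy of $c_0$.
\end{thm}

The LD2P and the D2P were separated by Becerra Guerrero,
L\'opez-P\'erez and Rueda Zoca \cite{BLR1}.

\begin{thm}\label{thm:blr}
  Every Banach space containing $c_0$ has an equivalent norm with the
  LD2P whose unit ball has non-empty relatively weakly open subsets of
  arbitrarily small diameter.
\end{thm}

Rueda Zoca \cite{RZ} has recently separated the uniform versions of the
diameter 2 properties as well.

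An LASQ space without the D2P cannot be WASQ. The existence of an LASQ
space which is not WASQ was itself a question in \cite{ALL}, answered by
Kaasik and Veeorg \cite{KV}. Their example is the Lipschitz-free space
over a length space. Such spaces have the Daugavet property \cite{IKW},
and hence the SD2P by \cite[Theorem~4.4]{ALN}. So this example does not
decide our question.

The closest earlier result is due to Rodr\'{\i}guez and Rueda Zoca
\cite{RRZ}. We state the part of it which concerns us.

\begin{thm}\label{thm:rrz}
  Let $X$ contain a complemented copy of $c_0$, and let $\eps>0$. Then
  $X$ has an equivalent norm as in Theorem~\ref{thm:blr} such that for
  every $x\in S_X$ there is $y\in S_X$ with $\|x\pm y\|\le1+\eps$.
\end{thm}

Here the norm depends on $\eps$, whereas LASQ asks for one norm which
works for all $\eps$. Theorem~\ref{thm:c0} provides such a norm and
removes the complementation hypothesis. Both Theorem~\ref{thm:blr} and
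Theorem~\ref{thm:rrz} concern spaces containing $c_0$, and these can
always be renormed to have the D2P. The space in Section~4 cannot.

We close the section with an elementary observation. It shows that a
counterexample is possible only because LASQ involves a single centre.

\begin{prop}\label{prop:two}
  Suppose that for all $x_1,x_2\in B_X$ and $\eps>0$ there is
  $y\in S_X$ with $\|x_i\pm y\|\le1+\eps$ for $i=1,2$. Then $X$ has the
  D2P.
\end{prop}

\begin{proof}
  Let $W$ be relatively weakly open in $B_X$ and let $x_1\in W$. There
  are $\delta>0$ and a norm one operator $T$ from $X$ to a Euclidean
  space such that $W$ contains all $x\in B_X$ with
  $\|T(x-x_1)\|<\delta$. Let $0<\eps<1$, pick $x_2\in B_X$ with
  $\|Tx_2\|^2>1-\eps$, and take $y$ as in the hypothesis. The
  parallelogram law gives $\|Tx_2\|^2+\|Ty\|^2\le(1+\eps)^2$, so
  $\|Ty\|^2\le4\eps$. For small $\eps$ both points
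  $(x_1\pm y)/(1+\eps)$ therefore lie in $W$. Their distance is
  $2/(1+\eps)$.
\end{proof}

\section{Locally almost square norms on spaces containing $c_0$}

For $\phi\in B_{X^*}$ put
\begin{equation*}
  M(\phi)=\conv\{v\in B_X:|\phi(v)|=1\}.
\end{equation*}
This set is convex and symmetric. Functionals for which it is dense in
$B_X$ are the spear functionals of numerical index theory (see
\cite{KMMP}). The next lemma (compare \cite[Lemma~4.1]{ALN}) is used in
both of our constructions.

\begin{lem}\label{lem:cut}
  Let $B_X=\overline{\conv}\,V$. Suppose that $\Phi\subset B_{X^*}$ is a
  non-empty set such that
  \begin{itemize}
  \item[(i)] $V\subset M(\phi)$ for every $\phi\in\Phi$, and
  \item[(ii)] $\inf_{\phi\in\Phi}|\phi(x)|=0$ for every $x\in X$.
  \end{itemize}
  Then $X$ is LASQ.
\end{lem}

\begin{proof}
  Let $x\in S_X$ and $\eps>0$. Choose $z\in\conv V$ with
  $\|x-z\|<\eps$, and then $\phi\in\Phi$ with $|\phi(z)|<\eps$. By (i),
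  $z\in M(\phi)$. Grouping terms according to the sign of $\phi$, we get
  \begin{equation*}
    z=\lambda a+(1-\lambda)b,\qquad a,b\in B_X,\quad
    \phi(a)=1,\quad \phi(b)=-1,
  \end{equation*}
  with $0\le\lambda\le1$. (If only one sign occurs, take $b=-a$.) Put
  $y=(a-b)/2$. Then $y\in B_X$ and $\phi(y)=1$, so $y\in S_X$. Since
  $\phi(z)=2\lambda-1$, we have
  \begin{equation*}
    \Bigl\|z-\frac{a+b}{2}\Bigr\|=\|(2\lambda-1)y\|<\eps.
  \end{equation*}
  The points $\frac{a+b}{2}\pm y$ are $a$ and $b$, so
  $\|x\pm y\|\le1+2\eps$.
\end{proof}

Three devices in the next proof come from earlier work. As in
\cite{AOR} and \cite{BLR1}, we attach disjointly supported sets to
several vertices, so that averaging makes them small. As in the lush
renormings of \cite{BKMM}, each functional gets a coordinate of its own.
The use of cluster points to avoid complementation follows \cite{BLR2}.

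\begin{thm}\label{thm:c0}
  Every Banach space $X$ containing an isomorphic copy of $c_0$ has an
  equivalent LASQ norm whose unit ball has non-empty relatively weakly
  open subsets of arbitrarily small diameter.
\end{thm}

\begin{proof}
  An equivalent norm on a subspace extends to an equivalent norm on the
  whole space, so we may assume that $c_0\subset X$ isometrically. Let
  $D$ be the set of non-negative rationals. Relabel the unit vectors of
  $c_0$ as
  \begin{equation*}
    u_k\quad(k=0,1,2,\dots)\qquad\text{and}\qquad
    e_{t,n}\quad(t\in D,\ n\in\N).
  \end{equation*}
  Extend the coordinate functionals to norm one functionals on $X$. From
  each of the sequences $(u_k^*)_k$ and $(e^*_{t,n})_n$, $t\in D$,
  subtract one of its weak$^*$ cluster points. These cluster points
  vanish on $c_0$. Keeping the same notation, we obtain extensions of
  the coordinate functionals of norm at most 2 such that
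  \begin{equation}\label{eq:cluster}
    0\text{ is a weak$^*$ cluster point of }(u_k^*)_k
    \text{ and of each }(e_{t,n}^*)_n .
  \end{equation}

  \emph{The norm.} For integers $k\ge0$ put $\phi_k=u_0^*-2u_k^*$, and
  define $\phi_t$ for real $t\ge0$ by linear interpolation between
  consecutive integers. For $i\ge1$ put $s_i=u_0+\dots+u_{i-1}$. Then
  \begin{equation}\label{eq:signs}
    \phi_t(s_i)=-1\ \text{ for }t\le i-1,\qquad
    \phi_t(s_i)=1\ \text{ for }t\ge i,
  \end{equation}
  and $|\phi_t(s_i)|\le1$ for all $t$. Put
  \begin{equation*}
    \psi_{t,n}=\phi_t+e^*_{t,n}\qquad(t\in D,\ n\in\N).
  \end{equation*}
  These functionals have norm at most 8, and they are biorthogonal to
  the vectors $e_{t,n}$. Define
  \begin{align*}
    L&=\{x\in X:|\psi_{t,n}(x)|\le1\text{ for all }t,n\},\\
    P_i&=\bigl(s_i+\spn\{e_{t,n}:i-1<t<i,\ n\in\N\}\bigr)\cap L,\\
    Q&=\bigl(\tfrac18B_X+\spn\{e_{t,n}:t\in D,\ n\in\N\}\bigr)\cap L,
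  \end{align*}
  and let
  \begin{equation*}
    V=Q\cup\bigcup_{i\ge1}(P_i\cup-P_i),\qquad B=\overline{\conv}\,V.
  \end{equation*}
  Both $s_i$ and $\frac18B_X$ lie in $L$. Hence, when an element of
  $P_i$ or $Q$ is written as in the definition, all coefficients of the
  vectors $e_{t,n}$ have modulus at most 2. It follows that
  $\frac18B_X\subset B\subset3B_X$. So $B$ is the unit ball of an
  equivalent norm $\nn{\cdot}$ with $\nn{\cdot}\le8\|\cdot\|$.

  \emph{The norm is LASQ.} We apply Lemma~\ref{lem:cut} to the new norm,
  with $\Phi$ the set of all $\psi_{t,n}$. Since $B\subset L$, these
  functionals lie in the new dual ball.

  Fix $\psi=\psi_{t,n}$. Suppose that $v\in Q$, or that $v\in P_i$ and
  $i-1<t<i$. By biorthogonality, the two points
  \begin{equation*}
    v+(1-\psi(v))e_{t,n}\qquad\text{and}\qquad v-(1+\psi(v))e_{t,n}
  \end{equation*}
  lie in the same set $Q$ or $P_i$ as $v$. The values of $\psi$ at these
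  points are $1$ and $-1$, and $v$ lies between them. So $v\in M(\psi)$.
  If $v\in P_i$ and $t\notin(i-1,i)$, then
  $\psi(v)=\phi_t(s_i)=\pm1$ by \eqref{eq:signs}. By symmetry, this
  proves (i).

  Let $x\in X$. The function $t\mapsto\phi_t(x)$ is continuous, and its
  value at 0 is $-u_0^*(x)$. By \eqref{eq:cluster} it takes values
  arbitrarily close to $u_0^*(x)$. The intermediate value theorem gives
  $\inf_{t\in D}|\phi_t(x)|=0$. By \eqref{eq:cluster} again,
  $\inf_n|e^*_{t,n}(x)|=0$ for each $t$. This proves (ii).

  \emph{Small weakly open sets.} Let $N\in\N$, $\eps=N^{-2}$ and
  $x_N=\frac1N\sum_{i=1}^Ns_i$. Then $u_k^*(x_N)=1-k/N$ for
  $0\le k\le N$. The set
  \begin{equation*}
    W=\{x\in B:|u_k^*(x-x_N)|<\eps\text{ for }0\le k\le N\}
  \end{equation*}
  is relatively weakly open in $B$ and contains $x_N$. Let
  $x\in W\cap\conv V$, and write it as a finite convex combination
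  \begin{equation*}
    x=\lambda_0r+\sum_{i\ge1}\lambda_ip_i,\qquad p_i\in P_i,\quad
    r\in\conv\Bigl(Q\cup\bigcup_i(-P_i)\Bigr).
  \end{equation*}
  We have $|u_k^*|\le\frac14$ on $Q$. On $P_i$ the functional $u_k^*$
  equals 1 if $k<i$ and 0 otherwise. In particular $|u_k^*(r)|\le1$ and
  $u_0^*(r)\le\frac14$. Hence
  $1-\eps<u_0^*(x)\le1-\frac34\lambda_0$, so $\lambda_0\le2\eps$. Since
  $u_k^*(x)=\lambda_0u_k^*(r)+\sum_{i>k}\lambda_i$, we get
  \begin{equation*}
    \Bigl|\sum_{i>k}\lambda_i-\Bigl(1-\frac kN\Bigr)\Bigr|\le3\eps
    \qquad(0\le k\le N).
  \end{equation*}
  Thus $|\lambda_i-1/N|\le6\eps$ for $1\le i\le N$, and
  $\sum_{i>N}\lambda_i\le3\eps$. Now
  \begin{equation*}
    x-x_N=\frac1N\sum_{i=1}^N(p_i-s_i)
    +\sum_{i=1}^N\Bigl(\lambda_i-\frac1N\Bigr)p_i
    +\sum_{i>N}\lambda_ip_i+\lambda_0r .
  \end{equation*}
  The vectors $p_i-s_i$ are disjointly supported elements of $c_0$ of
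  norm at most 2. Their sum therefore has $\nn{\cdot}$-norm at most 16,
  and
  \begin{equation*}
    \nn{x-x_N}\le\frac{16}N+6N\eps+5\eps\le\frac{27}N .
  \end{equation*}
  As $W\cap\conv V$ is norm dense in $W$, the diameter of $W$ is at most
  $54/N$.
\end{proof}

\section{A locally almost square space with the point of continuity property}

In Theorem~\ref{thm:c0} the extra coordinates $e_{t,n}$ were needed to
cut the elements of $Q$, and they span $c_0$. To obtain the PCP we have
to do without them. We will instead make every vector of a dense subset
of the original ball the barycentre of its own copy of the set of
probability densities, and cut these densities along intervals.

We first need a space with the PCP which contains the primitives of
densities as a bounded set, and on which point evaluations are
continuous. We use a variant of the interpolation spaces between bounded
variation and the supremum norm, which were studied by Pisier and Xu
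\cite{PX}.

For a partition $\pi=\{0=t_0<\dots<t_m=1\}$ and $f\in C[0,1]$ put
\begin{equation*}
  |\pi|=m,\qquad v(f,\pi)=\sum_{i=1}^m|f(t_i)-f(t_{i-1})|,\qquad
  v_n(f)=\sup_{|\pi|\le4^n}v(f,\pi).
\end{equation*}
Each $v_n$ is a seminorm with $v_n(f)\le2\cdot4^n\|f\|_\infty$. For
continuous $f$ with $f(0)=f(1)=0$ define
\begin{equation*}
  \|f\|_Z=\sum_{n=1}^\infty2^{-n}v_n(f).
\end{equation*}
Testing with the partition $\{0,a,b,1\}$ gives
\begin{equation}\label{eq:eval}
  2|f(a)-f(b)|\le v_1(f)\le\|f\|_Z\qquad(a,b\in[0,1]).
\end{equation}
In particular $2\|f\|_\infty\le\|f\|_Z$. Since $\|\cdot\|_Z$ is lower
semicontinuous for uniform convergence, the functions of finite norm
form a Banach space. Let $Z$ be the closure in this space of the
absolutely continuous functions vanishing at 0 and 1. For such functions
\begin{equation}\label{eq:var}
  \|f\|_Z\le\int_0^1|f'| ,
\end{equation}
so $Z$ is separable.

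\begin{lem}\label{lem:sup}
  Let $A\subset Z$ be non-empty and bounded, and let $\delta>0$. Then
  $A$ has a non-empty relatively weakly open subset whose diameter in
  the supremum norm is at most $12\delta$.
\end{lem}

\begin{proof}
  Let $R=\sup_{f\in A}\|f\|_Z$. Given a partition $\pi$, choose $n\ge1$
  with $4^{n-1}\le|\pi|\le4^n$. Then
  $v(f,\pi)\le2^nR\le2R|\pi|^{1/2}$ for $f\in A$. Hence
  \begin{equation*}
    \tau=\sup\{v(f,\pi)-\delta|\pi|:f\in A,\ \pi\text{ a partition}\}
  \end{equation*}
  is finite. Choose $f_0\in A$ and $\pi_0$ with
  $v(f_0,\pi_0)-\delta|\pi_0|>\tau-\delta$. Choose a partition
  $\pi_1\supset\pi_0$ such that the oscillation of $f_0$ on each of its
  intervals is less than $\delta$. Let $U$ be the set of all $f\in A$
  with
  \begin{equation*}
    v(f,\pi_0)-\delta|\pi_0|>\tau-\delta\qquad\text{and}\qquad
    \max_{s\in\pi_1}|f(s)-f_0(s)|<\delta .
  \end{equation*}
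  These conditions involve finitely many point evaluations, so $U$ is
  relatively weakly open in $A$. It contains $f_0$.

  Let $f\in U$ and $t\in[0,1]\setminus\pi_1$, and put
  $h=|f(t)-f_0(t)|$. Let $a<t<b$, where $a$ and $b$ are consecutive
  points of $\pi_1$. Then
  \begin{equation*}
    |f(t)-f(a)|\ge h-2\delta,\quad |f(t)-f(b)|\ge h-2\delta,\quad
    |f(a)-f(b)|\le3\delta .
  \end{equation*}
  Adding $a$ and $b$ to $\pi_0$ does not decrease the variation sum of
  $f$. Adding $t$ afterwards increases it by at least $2h-7\delta$. The
  partition $\pi=\pi_0\cup\{a,t,b\}$ has at most three more intervals
  than $\pi_0$. Therefore
  \begin{equation*}
    \tau\ge v(f,\pi)-\delta|\pi|>\tau-\delta+2h-10\delta ,
  \end{equation*}
  and $h<6\delta$. Thus $\|f-f_0\|_\infty\le6\delta$ for all $f\in U$.
\end{proof}

For a set $J$, we write $\ell_1(J,Z)$ for the $\ell_1$-sum of copies of
$Z$ indexed by $J$.

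\begin{prop}\label{prop:pcp}
  If $Y$ has the PCP, then $Y\oplus_1\ell_1(J,Z)$ has the PCP for every
  non-empty set $J$.
\end{prop}

\begin{proof}
  A direct sum of two spaces with the PCP has the PCP: pass to a
  relatively weakly open subset on which the first coordinate varies
  little, and then do the same for the second. So it is enough to
  consider $\ell_1(J,Z)$.

  Let $A\subset\ell_1(J,Z)$ be non-empty and bounded, let
  $R=\sup_{x\in A}\|x\|$, and let $\eps>0$. Choose a finite non-empty
  $F\subset J$ and $N\in\N$ such that the seminorm
  \begin{equation*}
    \rho(x)=\sum_{j\in F}\sum_{n=1}^N2^{-n}v_n(x_j)
  \end{equation*}
  exceeds $R-\eps$ somewhere on $A$. A continuous seminorm is weakly
  lower semicontinuous. Hence $A_0=\{x\in A:\rho(x)>R-\eps\}$ is a
  non-empty relatively weakly open subset of $A$.

  The remaining terms of the norm form a seminorm $\|\cdot\|-\rho$,
  which is less than $\eps$ on $A_0$. Moreover
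  $\rho(x)\le C\max_{j\in F}\|x_j\|_\infty$ for some $C>0$ depending only
  on $F$ and $N$. So
  \begin{equation*}
    \|x-x'\|\le2\eps+C\max_{j\in F}\|x_j-x_j'\|_\infty
    \qquad(x,x'\in A_0).
  \end{equation*}
  Apply Lemma~\ref{lem:sup} to the coordinates $j\in F$, one after the
  other. This gives a non-empty relatively weakly open subset of $A_0$
  on which the maximum above is at most $\eps/C$. Its diameter is at
  most $3\eps$.
\end{proof}

We now come to the main theorem. Tying a dense set of vectors to new
independent directions is a familiar device in renorming theory; compare
Schachermayer's renormings with property $\alpha$ \cite{Sch}. Here the
point is that the length of an interval can be adjusted to compensate
exactly for the attached vector.

\begin{thm}\label{thm:pcp}
  Every Banach space $Y$ is isometric to a 1-complemented subspace of an
  LASQ space which is isomorphic to $Y\oplus_1\ell_1(J,Z)$ for some set
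  $J$. This space is separable if $Y$ is, and it has the PCP if $Y$ has.
\end{thm}

\begin{proof}
  \emph{The space.} Put $X_0=Y$. Given $X_n$, choose a family
  $(w_j)_{j\in J_n}$ which is dense in $B_{X_n}$, and put
  \begin{equation*}
    X_{n+1}=X_n\oplus_1\ell_1(J_n,Z).
  \end{equation*}
  We take the index sets $J_n$ to be disjoint, and countable if $Y$ is
  separable. With $J=\bigcup_nJ_n$, the completion of $\bigcup_nX_n$ is
  $X=Y\oplus_1\ell_1(J,Z)$. The family $(w_j)_{j\in J}$ is dense in
  $B_X$. Let $\iota_j:Z\to X$ be the embedding onto the $j$th summand.
  The assertion about separability is clear, and the one about the PCP
  is Proposition~\ref{prop:pcp}.

  \emph{The norm.} We extend all functions on $[0,1]$ periodically to
  $\R$. Let $\mathcal P$ be the set of probability densities on $[0,1]$.
  For $p\in\mathcal P$ put
  \begin{equation*}
    g_p(s)=\int_0^s(p(u)-1)\,du .
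  \end{equation*}
  Then $g_p\in Z$, and $\|g_p\|_Z\le2$ by \eqref{eq:var}. Define
  \begin{equation*}
    z_j(p)=w_j+\iota_jg_p,\qquad
    V=\{\pm z_j(p):j\in J,\ p\in\mathcal P\},\qquad
    B=\overline{\conv}\,V .
  \end{equation*}
  The constant density gives $z_j(1)=w_j$, so $B_X\subset B\subset3B_X$.
  Thus $B$ is the unit ball of an equivalent norm $\nn{\cdot}$.

  The natural projection onto $Y$ sends $z_j(p)$ to the projection of
  $w_j$, so it maps $B$ into $B_Y$. Since also $B_Y\subset B$, the new
  norm agrees with the old one on $Y$, and $Y$ is 1-complemented.

  \emph{The functionals.} For $\theta\in\R$ we define a functional
  $\phi_\theta$ with $\|\phi_\theta\|\le1$ in the original norm, by
  recursion on $n$. Let $\phi_\theta=0$ on $X_0$. Suppose that
  $\phi_\theta$ is defined on $X_n$ and has norm at most 1 there. For
  $j\in J_n$ put
  \begin{equation*}
    r_j(\theta)=\frac{1+\phi_\theta(w_j)}4\in\Bigl[0,\frac12\Bigr]
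  \end{equation*}
  and
  \begin{equation}\label{eq:phi}
    \phi_\theta(\iota_jf)
    =2\bigl(f(\theta+r_j(\theta))-f(\theta-r_j(\theta))\bigr)
    \qquad(f\in Z).
  \end{equation}
  By \eqref{eq:eval} this has norm at most 1 on each new summand. So
  $\phi_\theta$ extends to the $\ell_1$-sum $X_{n+1}$ with norm at most
  1, and finally to $X$.

  We check the hypotheses of Lemma~\ref{lem:cut} for the new norm and
  $\Phi=\{\phi_\theta:\theta\in\R\}$.

  Fix $\theta$ and $j$. Write $r=r_j(\theta)$ and
  $I=[\theta-r,\theta+r]$, which we regard as an arc of $\R/\mathbb Z$.
  For $p\in\mathcal P$,
  \begin{equation}\label{eq:arc}
    \phi_\theta(z_j(p))=(4r-1)+2\Bigl(\int_Ip-2r\Bigr)=2\int_Ip-1 .
  \end{equation}
  Hence $|\phi_\theta|\le1$ on $B$. Put $\lambda=\int_Ip$. If
  $\lambda\in\{0,1\}$, then $|\phi_\theta(z_j(p))|=1$. Otherwise
  $p=\lambda p_++(1-\lambda)p_-$, where $p_+$ and $p_-$ are the
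  normalized restrictions of $p$ to $I$ and to its complement. The map
  $z_j$ is affine, so
  \begin{equation*}
    z_j(p)=\lambda z_j(p_+)+(1-\lambda)z_j(p_-),
  \end{equation*}
  and $\phi_\theta(z_j(p_\pm))=\pm1$ by \eqref{eq:arc}. In both cases
  $z_j(p)\in M(\phi_\theta)$. This proves (i).

  For (ii) we claim that, for every $x\in X$,
  \begin{equation}\label{eq:odd}
    \theta\mapsto\phi_\theta(x)\text{ is continuous},\qquad
    \phi_{\theta+1/2}(x)=-\phi_\theta(x).
  \end{equation}
  Since the functionals $\phi_\theta$ are uniformly bounded, the vectors
  satisfying \eqref{eq:odd} form a closed subspace. It contains $X_0$.
  Suppose that it contains $X_n$, and let $j\in J_n$. As $w_j\in X_n$,
  the function $r_j$ is continuous and
  \begin{equation*}
    r_j\bigl(\theta+\tfrac12\bigr)=\tfrac12-r_j(\theta).
  \end{equation*}
  So replacing $\theta$ by $\theta+\frac12$ interchanges, modulo 1, the
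  two points at which $f$ is evaluated in \eqref{eq:phi}. Every $f\in Z$
  is continuous and periodic, so $\iota_jf$ satisfies \eqref{eq:odd}.
  The subspace therefore contains $X_{n+1}$, and the claim follows by
  induction.

  By \eqref{eq:odd} and the intermediate value theorem, for every
  $x\in X$ there is $\theta$ with $\phi_\theta(x)=0$. This proves (ii),
  and so $(X,\nn{\cdot})$ is LASQ.
\end{proof}

\begin{cor}\label{cor:main}
  There is a separable LASQ Banach space with the PCP. Every non-empty
  relatively weakly open subset of its unit ball contains non-empty
  relatively weakly open subsets of arbitrarily small diameter, and none
  of its subspaces has the D2P in any equivalent norm.
\end{cor}

\begin{proof}
  Take $Y=\{0\}$ in Theorem~\ref{thm:pcp}. The remaining assertions hold
  in every space with the PCP.
\end{proof}

\section{Some concluding remarks and questions}

The space in Corollary~\ref{cor:main} contains neither $c_0$ nor
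$L_1[0,1]$, since both fail the PCP. Local almost squareness passes to
ultrapowers, as one sees by applying the definition coordinatewise. So
we also obtain a space with the PCP all of whose ultrapowers have the
LD2P.

The two constructions cover different ground. Theorem~\ref{thm:c0}
applied to $c_0$ gives a counterexample with separable dual, whereas the
space in Corollary~\ref{cor:main} contains $\ell_1$. We do not know the
answers to the following questions.

\begin{itemize}
\item[(a)] Must an LASQ space with the PCP contain $\ell_1$? Can an LASQ
  space have non-trivial type?
\item[(b)] Which Banach spaces have an equivalent LASQ norm? Iterating
  the definition with summable errors produces a bounded infinite
  $\delta$-tree. Bourgain and Rosenthal \cite{BR} constructed a space
  which fails the Radon--Nikod\'ym property and has no such tree, so
  failure of that property is not sufficient.
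\item[(c)] Can the weak and norm topologies coincide on the whole unit
  sphere of an LASQ space?
\end{itemize}

\end{document}
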